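\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Sg}{\Sigma}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widetilde h}

\begin{document}

\title[The degree of Toda systems on surfaces with boundary]{The degree of Toda systems on surfaces with boundary and existence on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Toda system
$$
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_\Sg h_je^{u_j}dV_g}-1\right)-\sum_{p\in S}\theta_p\alpha_{i,p}(\delta_p-1)
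$$
of an arbitrary simple Lie algebra on a compact surface, with Neumann conditions and with sources both in the interior and on the boundary. We compute its Leray--Schauder degree in closed form. The contribution of a boundary source is given by the symmetrizer of the affine Hecke algebra at $q=-1$.

Together with Smith theory, the formula produces solutions where the degree itself is zero. In particular, the regular $SU(3)$ system on the projective plane is solvable for all metrics and potentials in every non-critical rectangle, except possibly for an explicit family of density zero. On the other hand, one positive source can destroy solvability on that surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $(a_{ij})$ be the Cartan matrix of a complex simple Lie algebra $\mathfrak g$ of rank $n$. The Toda system $-\Delta u_i=\sum_j a_{ij}e^{u_j}$ governs holomorphic curves in projective spaces and flag manifolds, as well as self-dual non-abelian Chern--Simons vortices, see \cite{dunne,jw}.

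Let $(\Sg,g)$ be a compact connected surface of area one, orientable or not, with smooth and possibly empty boundary. We deal with the problem
\begin{equation}\label{eq:sing}
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_\Sg h_je^{u_j}dV_g}-1\right)-\sum_{p\in S}\theta_p\alpha_{i,p}(\delta_p-1),\qquad i=1,\dots,n,
\end{equation}
with homogeneous Neumann conditions. Here $\rho_j>0$, the $h_j$ are positive Lipschitz functions, $S\subset\Sg$ is finite and $\alpha_{i,p}>-1$. We set $\theta_p=4\pi$ at interior points, $\theta_p=2\pi$ on $\partial\Sg$, and $\alpha_{i,p}=0$ for $p\notin S$. The problem is called \emph{regular} if $S=\emptyset$.

If $G$ is the Neumann Green function with zero mean and $\wh_i=h_i\exp(-\sum_p\theta_p\alpha_{i,p}G(\cdot,p))$, then removing the singular part of $u$ turns \eqref{eq:sing} into the fixed point equation
\begin{equation}\label{eq:toda}
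u_i=\sum_j a_{ij}\,\lambda_j\int_\Sg G(\cdot,q)\,\wh_je^{u_j}\,dV_g(q),\qquad \lambda_j=\frac{\rho_j}{\int_\Sg\wh_je^{u_j}dV_g},
\end{equation}
in $C(\Sg)^n$. Its solutions are bounded when $\rho$ avoids a locally finite union $\Lambda$ of hyperplanes, see Definition \ref{d:crit} and Corollary \ref{c:comp}. The Leray--Schauder degree $d(\rho)$ is then defined.

Most of what is known concerns $SU(3)$. Battaglia, Jevnikar, Malchiodi and Ruiz \cite{bjmr} proved existence for $\alpha_{i,p}\ge0$ and non-critical $\rho$ on all closed surfaces except $\mathbb S^2$ and $\RP$. For the regular system, the condition on the genus was removed in \cite{jkm} when $\min\{\rho_1,\rho_2\}<8\pi$. Surfaces with at least two boundary components are treated in \cite{hjm}. The scalar degree formulas of Chen and Lin \cite{cl} were extended to $SU(3)$ on closed oriented surfaces by Lee, Li, Wei, Yang and Zhang \cite{l1,l2}. The work closest to ours is that of Hu, Wang and Zhang \cite{hwz}. They obtained a product formula for the $SU(3)$ Neumann problem, in which the factor of a general boundary source is determined by a finite recursion.

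Our first result gives this factor explicitly, and for every $\mathfrak g$. We identify $\R^n$ with the real Cartan subalgebra so that the standard basis $e_1,\dots,e_n$ consists of the simple coroots. The simple roots are then $\beta_i(\nu)=\sum_ja_{ij}\nu_j$, and the Weyl group $W$ is generated by the reflections $s_i\nu=\nu-\beta_i(\nu)e_i$. Let $\Phi^+\subset\Z^n$ be the set of positive coroots and $\kappa$ their half-sum. Define $\mu_p\in\R^n$ by
$$\beta_i(\mu_p)=1+\alpha_{i,p},$$
so that $\mu_p=\kappa$ for $p\notin S$. We use monomials $x^\sigma=x_1^{\sigma_1}\cdots x_n^{\sigma_n}$ with real exponents, and we write $x^2=(x_1^2,\dots,x_n^2)$ and $y_i=-x_i$. On finite sums of monomials define linear operators
\begin{equation}\label{eq:T}
T_i(x^{-\nu})=x^{-\nu}\left(2\,\frac{y_i-y_i^{m+1}}{1-y_i}-(-1)^mx_i^{t}\right),\qquad t=\beta_i(\nu),\quad m=\lfloor t\rfloor .
\end{equation}
They satisfy the braid relations, so $T_w=T_{i_1}\cdots T_{i_r}$ does not depend on the reduced expression $w=s_{i_1}\cdots s_{i_r}$. Set
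\begin{align*}
D_\mu&=\sum_{w\in W}\det(w)\,x^{\mu-w\mu},& D&=\prod_{\gamma\in\Phi^+}(1-x^\gamma),\\
B_\mu&=x^\mu\sum_{w\in W}T_w(x^{-\mu}),& B&=\prod_{\gamma\in\Phi^+}(1+y^\gamma).
\end{align*}

\begin{thm}\label{t:deg}
Expand at $x=0$ the series
\begin{equation}\label{eq:Z}
D(x^2)^{\chi(\Sg)}\prod_{p\in S\setminus\partial\Sg}\frac{D_{\mu_p}(x^2)}{D(x^2)}\prod_{p\in S\cap\partial\Sg}\frac{B_{\mu_p}(x)}{B(x)}=\sum_\sigma c_\sigma x^\sigma .
\end{equation}
For every simple $\mathfrak g$ and every $\rho\notin\Lambda$, the degree $d(\rho)$ is the sum of the $c_\sigma$ with $2\pi\sigma_i<\rho_i$ for all $i$.
\end{thm}

For the regular system the degree is positive when $\chi(\Sg)\le0$. On the projective plane, the disc and the sphere it vanishes for all large $|\rho|$, because $D$ is divisible by $\prod_i(1-x_i)$. The boundary factors give access to these three surfaces as well. When $\chi(\Sg)>0$ we put
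$$k_i=\left\lfloor\frac{\rho_i}{4\pi\chi(\Sg)}\right\rfloor,\qquad k=(k_1,\dots,k_n).$$

\begin{thm}\label{t:su3}
Consider the regular $SU(3)$ system on $\RP$, with any metric and any $h_1,h_2$, and let $\rho\notin\Lambda$. Suppose that $\{k_1,k_2\}$ is none of the pairs
\begin{equation}\label{eq:exc}
\{2j,\,4j-1\},\qquad\{2j+1,\,4j+2\},\qquad j=1,2,\dots
\end{equation}
Then \eqref{eq:sing} has a solution. The same holds on the disc and on the sphere.
\end{thm}

The proof also bounds the number of solutions from below when they are non-degenerate. Sources cannot be allowed in this statement. For the sphere this is known \cite{bmal}. The next result shows that the second exclusion in \cite{bjmr} is necessary too.

\begin{pro}\label{p:non}
Consider the $SU(3)$ system on the round $\RP$, with $h_1=h_2=1$, $S=\{p\}$ and $(\alpha_{1,p},\alpha_{2,p})=(1,0)$. It has no solution for $\rho$ in a neighbourhood of the non-critical point $(20\pi/3,16\pi/3)$.
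\end{pro}

In higher rank we obtain the following.

\begin{thm}\label{t:high}
Let $\chi(\Sg)>0$, $S=\emptyset$ and $\rho\notin\Lambda$. Then \eqref{eq:sing} is solvable, for all $g$ and $h_j$, in each of these cases:
\begin{itemize}
\item[(a)] $\mathfrak g$ is arbitrary and $\rho_i<12\pi\chi(\Sg)$ for all $i$;
\item[(b)] $\mathfrak g=\mathfrak{sl}_{n+1}$ and $k$ belongs to a subset of $\Z_{\ge0}^n$ which has positive lower density and depends only on $n$.
\end{itemize}
\end{thm}

The set in (b) is the support of the rational series \eqref{eq:F} below. We do not decide solvability in the rectangles \eqref{eq:exc}, nor in higher rank outside this support.

\medskip

The proof of Theorem \ref{t:deg} uses no construction of bubbling solutions and no Morse index computation. We first write the degree as a sum over concentrating solutions. A steep potential pushes their blow-up points to the critical points of a Morse function, and the generating series becomes a product of local factors. For $SU(3)$, the passage to small fixed constants and a product formula of this type appear in \cite{hwz}.

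The main point is the determination of the factors. By the Pohozaev identity, the factor of a source placed at a maximum is supported in the ball $|\mu-\sigma|\le|\mu|$. The factor of the same source placed at a minimum is supported outside the interior of that ball. The ratio of the two is known, since the degree does not depend on the Morse function. With one further vanishing condition, this factorization problem has a unique solution, which we find in the Hecke algebra. Up to normalization, the operators \eqref{eq:T} are the truncated Demazure--Lusztig operators of Sahi, Stokman and Venkateswaran \cite{ssv} at $q=-1$. The associated action of $W$ is of the type introduced by Chinta and Gunnells \cite{cg}.

For the existence theorems we deform the data until they are invariant under a $2$-group whose quotient is a spherical triangle. The corners act as boundary sources, so Theorem \ref{t:deg} counts the invariant solutions. That count is not preserved once the symmetry is broken. By Smith theory, however, it bounds from below the mod $2$ cohomology of a Conley index, which is preserved.

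Section \ref{s:prel} fixes the notation, and Section \ref{s:blow} contains the blow-up analysis. The product formula is proved in Section \ref{s:loc}, and its factors are computed in Section \ref{s:fac}. Section \ref{s:pos} treats the surfaces with $\chi(\Sg)>0$.

\section{Notation and preliminaries}\label{s:prel}

Fix a $W$-invariant scalar product on $\R^n$. Then $\langle e_i,\nu\rangle=d_i\beta_i(\nu)$ with $d_i>0$. The letter $\mu$ always denotes a vector with $\beta_i(\mu)=1+\alpha_i>0$ for all $i$. From $|\mu|^2-|\mu-\sigma|^2=\langle\sigma,\mu\rangle+\langle\sigma,\mu-\sigma\rangle$ we get
\begin{equation}\label{eq:neg}
\sigma\in[0,\infty)^n\setminus\{0\},\quad|\mu-\sigma|=|\mu|\quad\Longrightarrow\quad\beta_i(\mu-\sigma)<0\ \text{ for some }i.
\end{equation}

\begin{df}\label{d:crit}
Let $\M(\mu)$ be the finite set
$$\M(\mu)=\{\sigma\in[0,\infty)^n:\ |\mu-\sigma|=|\mu|,\ \ \mu-\sigma\in W\mu+\Z^n\}.$$
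Let $\M_\Sg$ be the set of finite sums $\sum_p\theta_p\sigma_p$, over distinct points $p\in\Sg$, with $\sigma_p\in\M(\mu_p)$. We denote by $\Lambda$ the set of $\rho$ such that $\rho_i=M_i$ for some $i$ and some $M\in\M_\Sg$.
\end{df}

If the $\alpha_i$ are integers then $\M(\mu)\subset\Z^n$, so $\M_\Sg$ is locally finite. In the regular case, $\rho\notin\Lambda$ means that no $\rho_i$ lies in $4\pi\N$ if $\partial\Sg=\emptyset$, or in $2\pi\N$ otherwise.

A \emph{series} is a sum $\sum c_\sigma x^\sigma$ with integer coefficients and locally finite support in $[0,\infty)^n$. Series with constant term $1$ are invertible. We use the standard properties of the fixed point index: homotopy, additivity, product and commutativity, see \cite{gd}.

A \emph{chart} is a conformal coordinate $z=\xi+\sqrt{-1}\,\eta$ onto the unit disc $\D$ or, at boundary points, onto $\D^+=\D\cap\{\eta\ge0\}$. It is required to extend a little beyond $|z|=1$, and its closure contains no source except possibly the centre. In a chart, $\log\wh_i-2\alpha_i\log|z|$ is Lipschitz. Moreover, $G$ differs from
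$$K_0(z,\zeta)=-\tfrac1{2\pi}\log|z-\zeta|\ \text{ on }\D,\qquad K_0(z,\zeta)=-\tfrac1{2\pi}\log\big(|z-\zeta||z-\bar\zeta|\big)\ \text{ on }\D^+$$
by a bounded function which is Lipschitz in $z$, uniformly in $\zeta$. Functions on $\D^+$ are extended evenly to $\D$. Hence the Euclidean densities $f_i$ of the measures $\lambda_i\wh_ie^{u_i}dV_g$ in \eqref{eq:toda} satisfy, in $\D$,
\begin{equation}\label{eq:loc}
f_i=\lambda_i|z|^{2\alpha_i}e^{v_i+\psi_i},\qquad v_i(z)=-\frac1{2\pi}\sum_ja_{ij}\int_\D\log|z-\zeta|\,f_j(\zeta)\,d\zeta .
\end{equation}
Here $v_i$ is continuous, and $\psi_i$ is bounded in $W^{1,\infty}_{loc}(\D)$ in terms of the data and the total mass. We regard $f=(f_i)$ as $\R^n$-valued.

The following form of the Pohozaev identity rests on a symmetrization familiar from chemotaxis \cite{ss}.

\begin{lem}\label{l:poh}
Assume \eqref{eq:loc}. Let $Y$ be a Lipschitz vector field with compact support in $\D$, with $Y(0)=0$ unless all $\alpha_i$ vanish. Then
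\begin{multline}\label{eq:poh}
\sum_id_i\int f_i\Big(\operatorname{div}Y+2\alpha_i\frac{Y\cdot z}{|z|^2}+Y\cdot\nabla\psi_i\Big)\\
=\frac1{4\pi}\iint\frac{(Y(z)-Y(\zeta))\cdot(z-\zeta)}{|z-\zeta|^2}\,\langle f(z),f(\zeta)\rangle .
\end{multline}
\end{lem}

\begin{proof}
Since $f=O(|z|^{-2+c})$ near $0$ for some $c>0$, we have $|z||\nabla v|\to0$ as $z\to0$. Thus $f_iY\in W^{1,1}$ and $\int\operatorname{div}(f_iY)=0$. Multiply by $d_i$ and sum. In the term containing $\nabla v_i$, exchange $z$ and $\zeta$ and use $d_ia_{ij}=\langle e_i,e_j\rangle$.
\end{proof}

\section{Blow-up and compactness}\label{s:blow}

We need the next statement for all Lie types and for Lipschitz coefficients, so we prove it. Monodromy is used to constrain local masses in \cite{lwyz,lyz,l2}, and the last step follows \cite{bman}.

\begin{pro}\label{p:blow}
Let $f^k$ satisfy \eqref{eq:loc} with fixed $\alpha_i$ and with $\lambda^k_i>0$. Assume that $f^k$ is bounded in $L^1(\D)$ and $\psi^k$ in $W^{1,\infty}_{loc}(\D)$. Along a subsequence, $\lambda_i^k\to\lambda_i\in[0,\infty)$, and there is a finite set $\mathcal B\subset\D$ of blow-up points such that:
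\begin{itemize}
\item[(i)] $v^k$ is locally bounded in $\D\setminus\mathcal B$;
\item[(ii)] $f^k\rightharpoonup f+4\pi\sum_{p\in\mathcal B}\sigma_p\delta_p$ in $\D$, where $f\in L^1$, and $f_i=0$ if $\lambda_i=0$;
\item[(iii)] $\sigma_p\in\M(\mu_p)\setminus\{0\}$, where $\mu_0=\mu$ and $\mu_p=\kappa$ for $p\ne0$;
\item[(iv)] if $\mathcal B\ne\emptyset$, then $\lambda_i=0$ for some $i$.
\end{itemize}
\end{pro}

\begin{proof}
The $v^k$ are bounded in $L^1$, so Jensen's inequality bounds $\lambda^k$. We may assume that $f^k$ converges as a measure and that $\psi^k\to\psi$ locally uniformly. Consider a point where the limit measure has small enough mass. By \cite{bm}, $e^{|v^k|}$ is bounded near it in $L^s$, with $s$ so large that $f^k$ is bounded in some $L^q$, $q>1$. Then $v^k$ is bounded near that point. This proves (i) and (ii), with $\mathcal B$ the set of atoms. Away from $\mathcal B\cup\{0\}$ we have $v^k\to v$ in $C^1_{loc}$ and $f_i=\lambda_i|z|^{2\alpha_i}e^{v_i+\psi_i}$.

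After passing to a smaller disc it is enough to study the point $p=0$. Write $\sigma=\sigma_0$. Apply \eqref{eq:poh} to the field $z$ cut off at scale $r$, and let $k\to\infty$ and then $r\to0$. We find $8\pi\langle\sigma,\mu\rangle=4\pi|\sigma|^2$, that is, $|\mu-\sigma|=|\mu|$.

Let $E_i,F_i$ be Chevalley generators, so that $[\nu,E_i]=\beta_i(\nu)E_i$ and $[E_i,F_j]=\delta_{ij}e_i$. Let $U$ be the corresponding compact simply connected group. Define $\omega^k:\D\setminus\{0\}\to\R^n$ by $\beta_i(\omega^k)=v_i^k+2\alpha_i\log|z|$, so that $-\Delta\omega^k=f^k$. Consider the locally Lipschitz $U$-connection
$$\mathcal A^k=\tfrac12(\partial-\bar\partial)\omega^k+\tfrac12\sum_i\sqrt{f_i^k}\,(E_i\,dz-F_i\,d\bar z).$$
The Cartan part of its curvature vanishes, and what remains is
$$-\tfrac14\sum_i\sqrt{f_i^k}\,\big(\partial_{\bar z}\psi_i^k\,E_i+\partial_z\psi_i^k\,F_i\big)\,dz\wedge d\bar z .$$
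By the Cauchy--Schwarz inequality, this has $L^1$ norm at most $Cr$ on $\{|z|<r\}$. The distance between the conjugacy classes of the holonomies along two concentric circles is bounded by the $L^1$ norm of the curvature between them. (Use a radial gauge, after smoothing the connection.) For the circles of radii $s<r$ the distance is therefore at most $Cr$.

On a circle of radius $s$, with angular coordinate $\vartheta$, the Cartan part of $\mathcal A^k$ is $\frac{\sqrt{-1}}2\,s\,\partial_s\omega^k\,d\vartheta$. So for fixed $k$ and $s\to0$ the holonomy tends to $\exp(-2\pi\sqrt{-1}(\mu-\kappa))$.

Now write $v_i=-2\beta_i(\sigma)\log|z|+v_i'$, where $v_i'$ is the potential of a measure with no atom at $0$. By dominated convergence and Cauchy--Schwarz,
$$\frac1r\int_{|z|<r}\Big(|\nabla v'|+\sum_i\sqrt{f_i}\Big)\to0\qquad\text{as }r\to0 .$$
Let $k\to\infty$, and then $r\to0$ along suitable radii. The holonomy on $|z|=r$ tends to $\exp(-2\pi\sqrt{-1}(\mu-\kappa-\sigma))$. The two limits are conjugate in $U$, so $\mu-\kappa-\sigma\in W(\mu-\kappa)+\Z^n$. Since $\kappa-w\kappa\in\Z^n$, this gives (iii).

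Finally, the mean of $v_i'$ on $|z|=r$ is $o(|\log r|)$. If $\lambda_i>0$, Jensen's inequality on circles and $f_i\in L^1$ give $\beta_i(\mu-\sigma)\ge0$. By \eqref{eq:neg} this cannot hold for all $i$, which proves (iv).
\end{proof}

For $t\in(0,\infty]$, let $\T^t$ be the right-hand side of \eqref{eq:toda} with $\lambda_j$ replaced by
$$\lambda_j=\min\Big\{t,\ \rho_j\Big/\int_\Sg\wh_je^{u_j}dV_g\Big\}.$$

\begin{cor}\label{c:comp}
Let $\e>0$. The fixed points of $\T^t$ are bounded in $C(\Sg)^n$, uniformly for $t\in[\e,\infty]$, for $\rho$ in a compact subset of $(0,\infty)^n\setminus\Lambda$, and for $\log h_j$ bounded in the Lipschitz norm.
\end{cor}

\begin{proof}
An unbounded sequence has a blow-up point, so $\lambda_j\to0$ for some $j$. The $j$-th mass is then eventually equal to $\rho_j$, and it concentrates entirely. By Proposition \ref{p:blow}(iii), the limit of $\rho$ lies in $\Lambda$.
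\end{proof}

\section{Localization of the degree}\label{s:loc}

We shall use one construction several times. Let $\Omega$ be either $\Sg$ or a disjoint union of closed discs and half-discs. Suppose that we are given a kernel $K$, measures $m_1,\dots,m_n$, and a compact set $\Omega_0\subset\Omega$ on which the $m_j$ have bounded density. For $u\in C(\Omega)^n$ put
$$\T_\e(u)_i=\e\sum_ja_{ij}\int_\Omega K(\cdot,q)e^{u_j}dm_j(q),\qquad M_j(u)=\e\int_\Omega e^{u_j}dm_j .$$
Fix $L>0$ and consider the fixed points of $\T_\e$ which satisfy
\begin{equation}\label{eq:con}
|M(u)|\le L,\qquad\e e^{u_j}\le1\ \text{ on }\Omega_0\text{ for all }j.
\end{equation}
In every case below, Proposition \ref{p:blow} applies in charts covering the closure of $\Omega\setminus\Omega_0$. By its part (iv), these fixed points form a compact set while $\e$ stays in a compact subset of $(0,\infty)$.

We call the data \emph{admissible} if no sequence of such fixed points with $\e\to0$ has a blow-up point in $\Omega_0$. The sequences are then bounded on $\Omega_0$, so the second inequality in \eqref{eq:con} is strict for small $\e$. Moreover, their masses accumulate only at the locally finite set of sums of local masses.

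Let $O\subset\{|M|<L\}$ be open, with boundary disjoint from that set. For small $\e$, the index of the fixed points satisfying \eqref{eq:con} and $M(u)\in O$ is defined and independent of $\e$. It is additive in $O$, so it can be written as $\sum_{2\pi\sigma\in O}c_\sigma$. This defines the \emph{counting series} $\sum c_\sigma x^\sigma$ in the range $2\pi|\sigma|<L$.

The counting series is constant along a homotopy of data, provided that admissibility also holds for sequences which move along the homotopy. Furthermore $c_0=1$. Indeed, fixed points whose mass tends to $0$ do not blow up and therefore tend to $0$, while $\T_\e$ maps the unit ball into its interior.

The data $\Omega=\Sg$, $K=G$, $m_j=\wh_jdV_g$, $\Omega_0=\emptyset$ are admissible for every $L$. Their counting series does not depend on the $h_j$, and we denote it by $Z_\Sg$.

\begin{lem}\label{l:sum}
If $\rho\notin\Lambda$, then $d(\rho)$ is the sum of the coefficients $c_\sigma$ of $Z_\Sg$ with $2\pi\sigma_i<\rho_i$ for all $i$.
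\end{lem}

\begin{proof}
By Corollary \ref{c:comp}, $d(\rho)$ is the total index of $\T^\e$ for any $\e>0$. As $\e\to0$, the masses of its fixed points approach $\M_\Sg$. So for small $\e$ the $j$-th mass is strictly less than $\rho_j$, for every $j$. All fixed points thus lie in the open set $\{M_j(u)<\rho_j\ \forall j\}$, where $\T^\e=\T_\e$.
\end{proof}

The blow-up points can be steered by the weights. Suppose that in \eqref{eq:loc} we have $\psi_i=b\phi+\psi_i'$, where $b>0$, $\phi$ is smooth, and $\nabla\phi(0)=0$ unless all $\alpha_i$ vanish. In \eqref{eq:poh}, take for $Y$ the field $\nabla\phi$ times a non-negative cut-off. This gives
\begin{equation}\label{eq:steer}
\sum_i\int_{|z|<2/3}|\nabla\phi|^2f_i\le\frac Cb ,
\end{equation}
where $C$ depends only on $\phi$, $\mu$, the mass, and $\sup_{|z|\le3/4}|\nabla\psi'|$. Local masses are bounded away from zero. Hence for large $b$ the blow-up points in $\{|z|\le1/2\}$ are close to critical points of $\phi$.

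We now define the local models. Let $\Omega$ be the closed disc or half-disc, and let
$$K=K_0,\qquad m_j=|z|^{2\alpha_j}e^{b\phi}\,d\xi\,d\eta,\qquad\phi=\pm\xi^2\pm\eta^2,\qquad\Omega_0=\{|z|\ge1/2\}.$$
By \eqref{eq:steer}, these data are admissible for $b\ge b(L)$, and their coefficients do not depend on $b$. Letting $L\to\infty$ we obtain series, which we denote by
$$I_\mu^{\pm\pm}(x^2)\ \text{ for the disc},\qquad H_\mu^{\pm\pm}(x)\ \text{ for the half-disc}.$$
The two signs are those in $\phi$. In both cases, an exponent $\sigma$ of $I$ or $H$ corresponds to the mass $4\pi\sigma$ on $\D$. We omit the index $\mu$ when $\mu=\kappa$.

Call a function $\phi$ on $\Sg$ \emph{adapted} if its critical set contains $S$ and it is a Morse function. When $\partial\Sg\ne\emptyset$, we require that its even extension to the conformal double be a smooth Morse function. To each critical point $q$ there corresponds a model series $Z_q$, with $\mu=\mu_q$ and with the signs of the Hessian. At boundary points the first sign is the tangential one.

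\begin{pro}\label{p:prod}
For every adapted $\phi$ one has $Z_\Sg=\prod_qZ_q$.
\end{pro}

\begin{proof}
We use the equivariant Morse lemma, compose $\phi$ with a diffeomorphism, and multiply it by a large constant. We may then assume that $\phi=\phi(q)\pm\xi^2\pm\eta^2$ in charts $z_q$ with disjoint closures. Let $\Omega'$ be the union of these closures, and let $\Omega_0=\Sg\setminus\bigcup_q\{|z_q|<1/2\}$. Choose the $h_j$ so that $m_j=e^{b\phi}m_j^0$, where $m_j^0$ is fixed and equals $|z_q|^{2\alpha_{j,q}}d\xi\,d\eta$ in each chart.

Fix $L$. Apply \eqref{eq:steer} in finitely many charts whose sets $\{|z|<1/2\}$ cover $\Sg$. For large $b$ it follows that no blow-up occurs in $\Omega_0$. Imposing the second condition in \eqref{eq:con} therefore leaves the counting series unchanged.

We now perform two homotopies. In the first, we multiply the $m_j$ outside $\Omega'$ by a constant which decreases from $1$ to $0$. At its end, $\T_\e(u)$ depends only on $u|_{\Omega'}$, and by commutativity of the index we may replace $\Sg$ by $\Omega'$. In the second, we deform the constants $e^{b\phi(q)}$ to $1$. At the same time we deform $G$ linearly to the kernel which equals $K_0$ on each component of $\Omega'$ and vanishes between different components.

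Along both homotopies, \eqref{eq:loc} holds in each chart $z_q$ with $\psi_i=b\phi+\psi_i'$. On $\{|z_q|\le3/4\}$ we have $|\nabla\psi_i'|\le CL$, with $C$ independent of $b$. By \eqref{eq:con} the blow-up points lie in $\bigcup_q\{|z_q|\le1/2\}$. By \eqref{eq:steer} they then lie in $\bigcup_q\{|z_q|<1/4\}$, if $b$ is large. So both homotopies are admissible.

The final map is the product of the model maps, and the masses add. The product property of the index gives the identity in the range $2\pi|\sigma|<L$, and $L$ is arbitrary.
\end{proof}

\begin{cor}\label{c:rel}
The model series satisfy
$$I^{--}I^{+-}=1,\qquad H^{--}H^{+-}=1,\qquad I_\mu^{++}=I_\mu^{--},\qquad H_\mu^{++}=\frac{I^{--}(x^2)}{(H^{--})^2}\,H_\mu^{--}.$$
Moreover,
\begin{equation}\label{eq:Zloc}
Z_\Sg=I^{--}(x^2)^{\chi(\Sg)}\prod_{p\in S\setminus\partial\Sg}\frac{I_{\mu_p}^{--}(x^2)}{I^{--}(x^2)}\prod_{p\in S\cap\partial\Sg}\frac{H_{\mu_p}^{--}(x)}{H^{--}(x)} .
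\end{equation}
\end{cor}

\begin{proof}
Decompose $\Sg$ into polygons whose vertices include $S$. There is an adapted function with a maximum at each vertex, a saddle on each edge and a minimum in each face. On boundary edges the saddle has type $+-$. Inserting a vertex in an interior or boundary edge does not change $Z_\Sg$, which is invertible. This gives the first two relations.

Next, modify the function near a maximum. Replace it by a radial function with a minimum at the centre and a non-degenerate circle of maxima, and add a small multiple of $\cos2\vartheta$ near this circle. In the disc, the circle then carries two maxima and two saddles. In the half-disc, it carries two boundary maxima and one interior saddle. Comparing the products gives the other two relations.

Formula \eqref{eq:Zloc} follows by counting cells, since $\partial\Sg$ has as many vertices as edges.
\end{proof}

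\section{The local factors and the Hecke algebra}\label{s:fac}

Call a series \emph{$\mu$-inner} if its exponents satisfy $|\mu-\sigma|\le|\mu|$, and \emph{$\mu$-outer} if they satisfy $|\mu-\sigma|\ge|\mu|$. An inner series is a finite sum. We call it \emph{balanced} if, for each $i$, it vanishes upon setting $x_i=1$.

\begin{lem}\label{l:supp}
The series $I_\mu^{--}$ and $H_\mu^{--}$ are $\mu$-inner and balanced. The series $I_\mu^{++}$ and $H_\mu^{++}$ are $\mu$-outer.
\end{lem}

\begin{proof}
In the models with $\phi=\pm|z|^2$ we have exactly $\psi_i=\pm b|z|^2$, and the densities tend to zero on $\{|z|\ge1/2\}$. Use \eqref{eq:poh} with $Y=z$ on $\{|z|\le1/2\}$. For a limit mass $4\pi\sigma$ we obtain
$$4\pi\big(|\mu-\sigma|^2-|\mu|^2\big)=\pm2b\lim\sum_id_i\int|z|^2f_i .$$
This proves the statements about the supports.

Let $\sum c_\sigma x^\sigma$ be $I_\mu^{--}$ or $H_\mu^{--}$. Accordingly, let $\Sg$ be the round sphere or the hemisphere $\{\eta\ge0\}$, in a stereographic coordinate $z$. Take
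$$\wh_i=|z|^{2\alpha_i}(1+|z|^2)^{-a}$$
with $a$ large. There is a second source at $\infty$, with $\beta_i(\mu')=1+a-\alpha_i$. Use the height function with its maximum at $0$ and its minimum at $\infty$. The factor at $\infty$ is $\mu'$-outer, so its exponents satisfy $|\sigma|^2\ge2\langle\sigma,\mu'\rangle$. It therefore equals $1$ in any given bounded range once $a$ is large.

Let $\tau\in(0,\infty)^n$ lie in a bounded set, and suppose that $\rho=4\pi\tau$ (respectively $\rho=2\pi\tau$) is non-critical. For large $a$, Lemma \ref{l:sum} and Proposition \ref{p:prod} give $d(\rho)=\sum_{\sigma<\tau}c_\sigma$, the inequality being componentwise.

On the other hand, a solution yields densities of mass $4\pi\tau$ which satisfy \eqref{eq:loc} on the whole plane, with $\psi_i=(\beta_i(\tau)-a-2)\log(1+|z|^2)$. For large $a$ we have $z\cdot\nabla\psi_i\le0$. Then \eqref{eq:poh}, with $Y=z$ cut off at a radius tending to infinity, gives $|\mu-\tau|\le|\mu|$.

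Hence $\sum_{\sigma<\tau}c_\sigma=0$ for almost every $\tau$ with $|\mu-\tau|>|\mu|$. Taking $\tau_i$ large and the other coordinates arbitrary shows that the series vanishes at $x_i=1$.
\end{proof}

\begin{lem}\label{l:uniq}
Let $\Theta$ be a series with constant term $1$. There is at most one balanced $\mu$-inner series $P$ with constant term $1$ such that $\Theta P$ is $\mu$-outer. The same holds with $\Theta/P$ in place of $\Theta P$.
\end{lem}

\begin{proof}
Let $P\ne P'$ be two such series. Choose an exponent $\sigma$ of $P-P'$ with $\sum_j\sigma_j$ minimal; then $\sigma\neq0$. It is also an exponent of $\Theta(P-P')$ and of $\Theta/P'-\Theta/P=\Theta(P-P')/(PP')$. Therefore $|\mu-\sigma|=|\mu|$.

By \eqref{eq:neg} there is an $i$ with $\langle e_i,\mu-\sigma\rangle<0$. For $t>0$ the point $\sigma+te_i$ lies outside the ball, and for $t<0$ it is not an exponent of $P-P'$, by minimality. So $P-P'$ does not vanish at $x_i=1$, a contradiction.
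\end{proof}

From now on we set
$$\Theta=\frac{D(x^2)}{B(x)^2}=\prod_{\gamma\in\Phi^+}\frac{1-y^\gamma}{1+y^\gamma}.$$

\begin{pro}\label{p:hecke}
The $T_i$ satisfy the braid relations. The sum $B_\mu$ is a balanced $\mu$-inner series with constant term $1$, and $\Theta B_\mu$ is $\mu$-outer.
\end{pro}

\begin{proof}
\emph{Step 1: the Hecke algebra.} Let $W$ act on rational functions of $y$ by $w(y^\gamma)=y^{w\gamma}$. For a Laurent polynomial $P(y)$ and any finite sum of monomials $v$, formula \eqref{eq:T} gives
\begin{equation}\label{eq:bern}
T_i(Pv)=s_i(P)\,T_iv+2y_i\,\frac{P-s_i(P)}{1-y_i}\,v .
\end{equation}
To check this take $P=y^\gamma$, which lowers both $t$ and $m$ by the integer $\beta_i(\gamma)$.

Assume first that no root takes an integer value at $\mu$. Then $W\ltimes\Z^n$ acts freely on the orbit of $\mu$, and this orbit contains a point $c$ at which all positive roots take values in $(0,1)$. Let $V$ be the span of the $x^{-\nu}$ with $\nu$ in the orbit. It is a free $\mathbb C[y^{\pm1}]$-module with basis $v_w=\det(w)x^{-wc}$. By \eqref{eq:T},
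$$T_iv_w=v_{s_iw}\ \text{ if }\ell(s_iw)>\ell(w),\qquad T_iv_w=-v_{s_iw}-2v_w\ \text{ otherwise},$$
where $\ell$ is the length. These rules and \eqref{eq:bern} are those of left multiplication in the affine Hecke algebra with parameter $q=-1$, in its Bernstein basis \cite[\S3]{lus}. So $V$ is the regular module of this algebra, and the braid relations hold on $V$.

Put $\mathbf T=\sum_wT_w$. For each $i$, it has $1+T_i$ as a left factor. Now $(1+T_i)x^{-\nu}$ vanishes at $x_i=1$, and $T_ix^{-\nu}$ involves only monomials $x^{-\nu'}$ with $\nu'$ on the segment $[\nu,s_i\nu]$. Hence $B_\mu$ vanishes at $x_i=1$, and its exponents satisfy $|\mu-\sigma|\le|\mu|$.

\emph{Step 2: the symmetrizer.} Extend scalars to $\mathbb C(y)$, and define $\tau_i$ by
$$1+T_i=g_i(1+\tau_i),\qquad g_i=\frac{1+y_i}{1-y_i}.$$
The $-\tau_i$ are the normalized intertwiners of \cite[\S5]{lus}. Thus $s_i\mapsto\tau_i$ extends to a homomorphism $w\mapsto\tau_w$, one has $\tau_wP=w(P)\tau_w$, and the $\tau_w$ form a basis over $\mathbb C(y)$. We claim that
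\begin{equation}\label{eq:mac}
\Theta\,\mathbf T=\sum_w\tau_w ,
\end{equation}
which is a case of Macdonald's formula \cite{mac}. The function $\Theta g_i$ is $s_i$-invariant, so $\Theta\mathbf T$ has $1+\tau_i$ as a left factor. It is therefore invariant under left multiplication by every $\tau_w$. If $w_0$ is the longest element, the coefficient of $\tau_{w_0}$ in $\mathbf T$ comes from $T_{w_0}$ alone. It equals $g_{i_1}s_{i_1}(g_{i_2})\cdots=\Theta^{-1}$. This proves \eqref{eq:mac}.

\emph{Step 3: the outer property.} From the definition of $\tau_i$,
$$\tau_ix^{-\nu}=(-1)^m\,x^{-s_i\nu}\,\frac{2x_i^{m+1-t}-1+y_i}{1+y_i},\qquad m+1-t>0 .$$
Let $\Phi_w=\Phi^+\cap(-w\Phi^+)$, and let $C_w$ be the convex cone it spans. If $\ell(s_iw)>\ell(w)$ then $\Phi_{s_iw}=s_i\Phi_w\cup\{e_i\}$. By induction on the length, $\tau_wx^{-\mu}$ is a finite sum of terms $P\,x^{-w\mu+\zeta}$. Here $\zeta\in C_w$, and $P$ is a polynomial in the $y^\gamma$ and $(1+y^\gamma)^{-1}$ with $\gamma\in\Phi_w$.

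Expanding in \eqref{eq:mac}, we see that every exponent of $\Theta B_\mu-1$ has the form
$$\sigma=\mu-w\mu+\zeta,\qquad w\ne1,\quad\zeta\in C_w .$$
In particular $\sigma\in[0,\infty)^n$ and $\sum_j\sigma_j\ge\min_i\beta_i(\mu)$. So $\Theta B_\mu$ and $B_\mu$ are series with constant term $1$. Since $\langle w\mu,\gamma\rangle<0$ for $\gamma\in\Phi_w$, we also get $|\mu-\sigma|=|w\mu-\zeta|\ge|\mu|$.

\emph{Step 4: arbitrary $\mu$.} Regard $x^{-\nu}$ as a unit mass at $\nu$. When $t$ is an integer, \eqref{eq:T} gives the same result with $m=t$ and with $m=t-1$. Hence $T_ix^{-\nu}$ depends weakly continuously on $\nu$. This means that $T_i$ is the transpose of an operator on $C(\R^n)$, and so is any product of the $T_i$. The braid relations, the vanishing at $x_i=1$, and the closed support conditions in Steps 1 and 3 all pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:deg}]
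The sum $D_\mu$ is both $\mu$-inner and $\mu$-outer. It is balanced, as one sees by pairing $w$ with $s_iw$. By Corollary \ref{c:rel} and Lemma \ref{l:supp}, $I_\mu^{--}$ has the same properties. Lemma \ref{l:uniq} gives $I_\mu^{--}=D_\mu$, and then $I^{--}=D$ by Weyl's denominator formula.

Next, $H^{--}$ is balanced and $\kappa$-inner, and $D(x^2)/H^{--}=H^{++}$ is $\kappa$-outer. We check the same for $B$. It is clearly balanced, and $D(x^2)/B=D(-x)$ is $\kappa$-outer. If $\sigma$ is a sum of distinct positive coroots, then $\kappa-\sigma=\frac12\sum\pm\gamma$, and such vectors form a $W$-invariant set. When $\kappa-\sigma$ is dominant we have $|\kappa|^2-|\kappa-\sigma|^2=\langle\sigma,\kappa+(\kappa-\sigma)\rangle\ge0$. So $B$ is $\kappa$-inner, and $H^{--}=B$ by the second part of Lemma \ref{l:uniq}.

Corollary \ref{c:rel} now reads $H_\mu^{++}=\Theta H_\mu^{--}$. Lemmas \ref{l:supp} and \ref{l:uniq} and Proposition \ref{p:hecke} give $H_\mu^{--}=B_\mu$. The theorem follows from \eqref{eq:Zloc} and Lemma \ref{l:sum}.
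\end{proof}

\begin{rem}\label{r:small}
For $0<t\le1$, formula \eqref{eq:T} reduces to $T_ix^{-\nu}=-x^{-s_i\nu}$. So $B_\mu=D_\mu$ whenever all positive roots are at most $1$ at $\mu$. For $SU(3)$ with $a=\beta_1(\mu)\le1$, $b=\beta_2(\mu)\le1$ and $a+b>1$, one finds instead
$$B_\mu=1-x_1^a-x_2^b-x_1^ax_2^{a+b}-x_1^{a+b}x_2^b+(x_1x_2)^{a+b}+2x_1^ax_2+2x_1x_2^b-2x_1x_2 .$$
Both cases agree with \cite[(1.12)]{hwz}.
\end{rem}

\section{Surfaces with positive Euler characteristic}\label{s:pos}

Let $S=\emptyset$. Denote by $\mathcal H$ the space of $\omega\in H^1(\Sg,\R^n)$ with zero mean, normed by $\|\omega\|^2=\int_\Sg|\nabla\omega|^2dV_g$. Setting $u_i=\beta_i(\omega)$, the solutions of \eqref{eq:toda} with parameter $\rho/s$ are the critical points of
$$J_s(\omega)=\frac s2\|\omega\|^2-\sum_jd_j\rho_j\log\int_\Sg h_je^{\beta_j(\omega)}dV_g .$$
By the Moser--Trudinger inequality, $J_s$ is smooth and bounded on bounded sets, and $\nabla J_s$ is a compact perturbation of $s\,\mathrm{Id}$.

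Suppose that $\rho\notin\Lambda$ and that the weights are invariant under a finite group $\Gamma$ of isometries. We write $d^\Gamma(\rho)$ for the degree of $\nabla J_1$ on a large ball of the invariant subspace $\mathcal H^\Gamma$. By Corollary \ref{c:comp}, it does not depend on the choice of invariant weights.

\begin{pro}\label{p:smith}
Let $\Gamma$ be a $2$-group, and let $\rho\notin\Lambda$. Take any weights $h_j$, invariant or not. If all solutions are non-degenerate, then there are at least $|d^\Gamma(\rho)|$ of them. In particular, a solution exists whenever $d^\Gamma(\rho)\ne0$.
\end{pro}

\begin{proof}
We construct a bounded isolating block by decreasing two functionals at once, an idea which comes from Lucia's deformation lemma \cite{lucia}. Join constant weights, at $t=0$, to the given ones, at $t=1$, and write $J_{s,t}$ for the corresponding functionals.

By Corollary \ref{c:comp} there are $\delta,R_0>0$ such that all critical points of $J_{s,t}$, for $|s-1|\le\delta$ and $t\in[0,1]$, satisfy $\|\omega\|<R_0$. Choose $L$ greater than the supremum of all $|J_{s,t}|$ on $\{\|\omega\|\le R_0+1\}$. Choose $R>R_0+1$ with $\delta R^2>2L$.

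We restrict the functionals to the sum $V$ of the first eigenspaces of the Laplacian. By compactness, the following hold if $\dim V$ is large:
\begin{itemize}
\item no $J_{s,t}|_V$ has a critical point with $R_0\le\|\omega\|\le R$;
\item $\nabla(J_{1,0}|_V)$ has degree $d^\Gamma(\rho)$ on the ball of radius $R_0$ in $V^\Gamma$;
\item the critical points of $J_{1,1}|_V$ with $\|\omega\|\le R$ are non-degenerate, and their number equals the number $N\geq0$ of solutions.
\end{itemize}

Put $J_\pm=J_{1\pm\delta,t}|_V$. On $\{R_0\le\|\omega\|\le R\}$, no convex combination of $\nabla J_+$ and $\nabla J_-$ vanishes. So the field
$$-|\nabla J_-|\nabla J_+-|\nabla J_+|\nabla J_-$$
strictly decreases $J_+$, $J_-$ and their mean $J_{1,t}$ there. Using a radial cut-off, let $X_t$ equal this field for $\|\omega\|\ge R_0+1$, and equal $-\nabla(J_{1,t}|_V)$ for $\|\omega\|\le R_0$. Then $X_t$ is locally Lipschitz and gradient-like for $J_{1,t}$ on $\{\|\omega\|\le R\}$, and $X_0$ is equivariant. Set
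$$\mathcal N_t=\{J_+\le L,\ J_-\ge-L\},\qquad\mathcal E_t=\mathcal N_t\cap\{J_-=-L\}.$$
Since $J_+-J_-=\delta\|\omega\|^2$, the set $\mathcal N_t$ is compact, and its boundary lies in $\{R_0+1<\|\omega\|<R\}$. It is therefore an isolating block for $X_t$, with exit set $\mathcal E_t$. The union of the $\mathcal N_t\times\{t\}$ is an isolating neighbourhood for the family.

We use \v Cech cohomology with coefficients in $\Z/2$. The Morse inequalities and the continuation property of the Conley index \cite{conley} give
$$N\ge\dim H^*(\mathcal N_1,\mathcal E_1)=\dim H^*(\mathcal N_0,\mathcal E_0).$$
By Smith's inequality \cite[III.7]{bredon}, passing to the fixed sets of an involution of a compact pair does not increase this dimension. Apply it along a central series of $\Gamma$ with quotients of order two. We get $N\ge\dim H^*(\mathcal N_0^\Gamma,\mathcal E_0^\Gamma)$. The last pair is an index pair for $X_0$ on $V^\Gamma$. By the Poincar\'e--Hopf formula \cite{mccord}, its Euler characteristic is $d^\Gamma(\rho)$.
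\end{proof}

Now let $\chi=\chi(\Sg)>0$. A conformal change of metric only modifies the $h_j$, after a translation of $u$. So we may assume that $\Sg$ is the round projective plane, hemisphere or sphere.

For $m\in\{2,4\}$, consider the spherical triangle with angles $\pi/2,\pi/2,\pi/m$. The reflections in its sides generate a subgroup of $O(3)$ of order $4m$, which contains $-\mathrm{Id}$. On the sphere, let $\Gamma_m$ be this group. On $\RP$, let it be the quotient by $\pm\mathrm{Id}$. On the hemisphere centred at the third vertex, let it be the stabilizer of that vertex. In each case $\Gamma_m$ is a $2$-group of order $2m\chi$, and $\Sg/\Gamma_m$ is the triangle.

\begin{lem}\label{l:tri}
If $\rho\notin\Lambda$, then $d^{\Gamma_m}(\rho)$ is the coefficient of $x^k$ in
$$\frac{D(x^{2m})\,B_{\kappa/2}(x^m)^2\,B_{\kappa/m}(x^m)}{B(x^m)^3\,\prod_i(1-x_i)} .$$
\end{lem}

\begin{proof}
The invariant problem is the Neumann problem on the triangle, with parameter $\rho'=\rho/(2m\chi)$. Map the triangle conformally onto a closed disc. At a vertex of angle $\pi/r$ the map is $\zeta=z^r$ in suitable coordinates. The area form thus acquires the factor $|\zeta|^{2(1/r-1)}$, which is a boundary source with $\mu=\kappa/r$.

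The Green function of the triangle is $G'(p,q)-a(p)-a(q)+\mathrm{const}$. Here $G'$ is the Green function of the disc, and $a$ is the $G'$-potential of the normalized spherical area. The lift of $a$ to $\Sg$ is Lipschitz, since its Laplacian is bounded. We can therefore choose invariant Lipschitz weights $h_j>0$ so that $h_je^{-\beta_j(\rho')a}dV_g$ becomes a measure $\wh_j\,dV$ on the disc, of the type in \eqref{eq:toda}. Modulo constants, the two fixed point maps are then conjugate by a translation. By commutativity, neither passing to functions modulo constants nor replacing $H^1$ by $C^0$ changes the index.

All local masses on the disc lie in $\frac{2\pi}m\Z^n$, and $\rho_i\notin4\pi\chi\N$. So $\rho'$ is non-critical, and Theorem \ref{t:deg} applies. The exponents in \eqref{eq:Z} lie in $\frac1m\Z^n$, and the condition $2\pi\sigma_i<\rho_i'$ means $m\sigma_i\le k_i$.
\end{proof}

For $m=2$ we write this series as
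\begin{equation}\label{eq:F}
F(x)=\frac{D(x^4)\,B_{\kappa/2}(x^2)^3}{B(x^2)^3\prod_i(1-x_i)}=\sum_{k\in\Z_{\ge0}^n}b_kx^k .
\end{equation}
For any $\mathfrak g$, the regular problem is thus solvable whenever $b_k\ne0$.

\begin{proof}[Proof of Theorem \ref{t:su3}]
By Remark \ref{r:small}, $B_{\kappa/m}(x^m)=D(x)$ for $m\ge2$. With $t=x_1x_2$ we get
$$F=\frac{1+x_1^2}{(1+x_1)^2}\cdot\frac{1+x_2^2}{(1+x_2)^2}\cdot\frac{(1-t^2)(1-t)^3}{(1+t^2)^2}.$$
The first factor is $\sum_j(-1)^ja_jx_1^j$, where $a_0=1$ and $a_j=2j$ for $j\ge1$. For $r\ge1$,
$$\sum_ja_ja_{j+r}t^j=2r\frac{1+t^2}{(1-t)^2}+\frac{4t(1+t)}{(1-t)^3},\qquad\sum_ja_j^2t^j=1+\frac{4t(1+t)}{(1-t)^3}.$$
Therefore
\begin{align*}
(-1)^r\sum_lb_{l+r,l}\,t^l&=2r(1-t)\frac{1-t^2}{1+t^2}+4t(1+t)\frac{1-t^2}{(1+t^2)^2},\\
\sum_lb_{l,l}\,t^l&=(1+t+7t^2-t^3)\frac{1-t^2}{(1+t^2)^2}.
\end{align*}
We now use $\frac{1-t^2}{1+t^2}=1+2\sum_{j\ge1}(-t^2)^j$ and $\frac{1-t^2}{(1+t^2)^2}=\sum_{j\ge0}(2j+1)(-t^2)^j$. By symmetry we may assume $k_1\ge k_2$. The values of $|b_k|$ are:
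$$\begin{array}{c|cccc}
&k_2=0&k_2=1&k_2\ge2\text{ even}&k_2\ge3\text{ odd}\\\hline
k_1>k_2&2k_1&2|k_1-3|&4|k_1-2k_2+1|&4|k_1-2k_2|\\
k_1=k_2&1&1&6k_2-8&2k_2-2
\end{array}$$
They vanish only at the pairs \eqref{eq:exc} and at $k=(3,1)$.

For $k=(3,1)$ we use $m=4$. Modulo $x_1^4$ and $x_2^2$, the series in Lemma \ref{l:tri} equals $(1-x_1x_2)(1-x_1^2)^2$. The coefficient of $x_1^3x_2$ is $2$. Proposition \ref{p:smith} concludes the proof.
\end{proof}

In higher rank we shall use a pole of $F$. The following lemma shows that the numerator does not cancel it.

\begin{lem}\label{l:pole}
Let $\mathfrak g=\mathfrak{sl}_{n+1}$ and $a=\lfloor(n+1)/2\rfloor$. There is $\hat x\in\mathbb C^n$, with $\hat x_a=-1$ and $\hat x_i^2=-1$ for $i\ne a$, at which the polynomial $B_{\kappa/2}(x^2)$ does not vanish.
\end{lem}

\begin{proof}
Realize $\R^n$ as the hyperplane of $\R^{n+1}$ on which the entries add up to zero, with $W$ acting by permutations. Consecutive entries of $\mu=\kappa/2$ differ by $1/2$. Let $\nu_0\in W\mu$ list first the $a$ entries in even position and then the others, each group in decreasing order. Then $\beta_i(\nu_0)=1$ for $i\ne a$.

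Let $\Phi_L$ be the set of positive coroots which do not involve $e_a$, with Weyl group $W_L$ and half-sum $\kappa_L$. We have $\nu_0=\kappa_L+\zeta$, where $\zeta\perp\kappa_L$ and the entries of $\zeta$ belong to $\{0,\pm1/4\}$.

Let $x^{-\nu_0}P(y)$ be the part of $\mathbf Tx^{-\mu}$ made of the monomials $x^{-\nu}$ with $\nu\in\nu_0+\Z^n$. For $i\ne a$, the operator $T_i$ preserves both this class of monomials and its complement. By \eqref{eq:bern},
$$(1+T_i)(x^{-\nu_0}Q)=x^{-\nu_0}(1+y_i)\,\frac{Q-y_is_i(Q)}{1-y_i}$$
for every Laurent polynomial $Q(y)$. So $P/(1+y_i)$ is an $s_i$-invariant Laurent polynomial. It follows that $P_1=P/\prod_{\Phi_L}(1+y^\gamma)$ is $W_L$-invariant and has no pole along $y_i=-1$ for $i\neq a$. By invariance it has no pole along any $y^\gamma=-1$, so it is a Laurent polynomial.

Suppose that $y^\lambda$ occurs in $P_1$. Newton polytopes add under multiplication, and $B_\mu$ is $\mu$-inner. Hence $|\zeta-\lambda+w\kappa_L|\le|\mu|$ for all $w\in W_L$. Averaging the squares over $w$ gives $|\zeta-\lambda|\le|\zeta|$. As $\lambda$ has integer entries, $\lambda=0$. So $P_1$ is a constant. It is not zero, because $T_ix^{-\nu}\equiv x^{-s_i\nu}$ modulo $2$, so that the coefficient of $x^{-\nu_0}$ in $\mathbf Tx^{-\mu}$ is odd.

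Thus the monomials of $B_{\kappa/2}(x^2)$ in one parity class add up to a non-zero monomial times $\prod_{\Phi_L}(1+(-x^2)^\gamma)$. This does not vanish when $x_a^2=1$ and $x_i^2=-1$ for $i\ne a$. Hence the whole polynomial is non-zero at one of these $2^n$ points. That point has $x_a=-1$, because $B_{\kappa/2}$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
(a) Modulo $3$, the cube of an integral power series in $x$ is a power series in $x^3$. So modulo $3$ and $x_1^3,\dots,x_n^3$ we have $F\equiv\prod_i(1-x_i)^{-1}$. Hence $b_k\equiv1\pmod3$ when all $k_i\le2$.

(b) The series $F$ is a polynomial divided by a product of factors $1-x^{4\gamma}$. By the theory of vector partition functions \cite{sturm}, $\Z^n_{\geq0}$ splits into finitely many pieces on each of which $b_k$ is a polynomial. Each piece is the intersection of a rational polyhedron with a coset of a full-rank lattice.

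Suppose that $\{k:b_k\ne0\}$ has lower density zero. Then the polynomial vanishes on every piece whose recession cone has an interior point. The other pieces lie in finitely many hyperplanes. So there is a polynomial $Q\ne0$ with $Q(k)b_k=0$ for all $k$, that is,
$$Q(x_1\partial_1,\dots,x_n\partial_n)F=0 .$$

Put $x_i=\hat x_ie^{-\xi_i}$, with $\hat x$ and $\Phi_L$ as in Lemma \ref{l:pole}. Since
$$\frac{D(x^4)}{B(x^2)^3}=\prod_{\gamma\in\Phi^+}\frac{1-(-x^2)^\gamma}{(1+(-x^2)^\gamma)^2},$$
near $\xi=0$ the function $F$ is a non-vanishing holomorphic function times
$$R(\xi)=\frac{\prod_{\gamma\in\Phi_L}\gamma\cdot\xi}{\prod_{\gamma\in\Phi^+\setminus\Phi_L}(\gamma\cdot\xi)^2},\qquad\gamma\cdot\xi=\sum_i\gamma_i\xi_i .$$
Comparing the homogeneous terms of lowest degree gives $Q_0(-\partial_\xi)R=0$, where $Q_0$ is the top homogeneous part of $Q$.

Write $\xi_i=t_i-t_{i+1}$. Cauchy's determinant formula gives
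$$R=\pm\det\Big(\frac1{t_i-t_j}\Big)_{i\le a<j}\ \prod_{i\le a<j}\frac1{t_i-t_j},$$
where a row of ones is added to the matrix if $n+1$ is odd. So $R$ is a combination of products $\prod(\gamma\cdot\xi)^{-r_\gamma}$ over $\Phi^+\setminus\Phi_L$, with all $r_\gamma\ge1$. These coroots span $\R^n$. Each product is therefore the Laplace transform of a locally integrable function on $[0,\infty)^n$, namely the density of a linear image of Lebesgue measure on an orthant.

Hence $R$ is the Laplace transform of a function $\varphi$ with $Q_0\varphi=0$. Then $\varphi=0$ almost everywhere, which contradicts $R\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:non}]
We have $\mu_p=(5/3,4/3)$, so the point in question is $\rho=4\pi\mu_p$. It is non-critical, because $\M_\Sg\subset4\pi\Z^2$. Suppose that it admits a solution. Lift the solution to the sphere, with $p$ covered by $0$ and $\infty$, and let $f_i$ be its densities in the stereographic coordinate.

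The Gaussian curvature is $2\pi$ and $\beta_i(\rho)=4\pi(1+\alpha_{i,p})$, so the constant terms cancel:
$$-\Delta\log f_i=\sum_ja_{ij}f_j-4\pi\alpha_{i,p}\delta_0\ \text{ in }\R^2,\qquad\int_{\R^2}f_i=2\rho_i .$$
By \cite{lwy}, every finite-mass solution of this system satisfies $\int f_1=\int f_2=4\pi(2+\alpha_{1,p}+\alpha_{2,p})$. This contradicts $\rho_1\ne\rho_2$. By Corollary \ref{c:comp}, there is no solution for nearby parameters either.
\end{proof}

\end{document}
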